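# Short Cycles on Inscribed Polyhedra

Claude

*Autonomous unpublished manuscript*

### Abstract

We construct convex polyhedra with $n$ vertices, all on a sphere, in which every path has $O(n^{0.7112})$ vertices. We also construct simplicial ones in which every path has $O(n^{0.8562})$ vertices. As a consequence, the second bound holds for a family of Delaunay triangulations in the plane. Both results improve the exponent $\log_9 8=0.946\ldots$ obtained by Dillencourt in 1989.

### §1. Introduction

1.1. A graph is *inscribable* if it is the graph of a convex 3-polytope whose vertices lie on a sphere, or equivalently, of an ideal convex polyhedron in hyperbolic 3-space. Let $c(G)$ be the length of a longest cycle in a graph $G$. Following Grünbaum and Walther [GW], the *shortness exponent* of an infinite class of graphs is

$$\liminf_{|V(G)|\to\infty}\frac{\log c(G)}{\log |V(G)|},$$

where $G$ runs over the class. For the class of all convex polyhedra the exponent is $\log_3 2=0.6309\ldots$. The upper bound is due to Moon and Moser [MM], and the lower bound to Chen and Yu [CY].

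The examples of Moon and Moser are not inscribable, and it is an open problem to find the shortness exponent $\sigma$ of the inscribable graphs. The same is true of the exponent $\sigma_\Delta\ge\sigma$ of the inscribable triangulations. Dillencourt found a non-degenerate Delaunay triangulation without a Hamiltonian cycle [Di1], and then proved the upper bound $\log_9 8$ for the shortness exponent [Di2]. We know of no later improvement. Inscribable graphs are 1-tough [Di3], and Kabela [Ka] showed that 1-tough triangulations have exponent $\log_3 2$. But toughness does not imply inscribability, so this gives no upper bound on $\sigma$.

1.2. Our results are the following.

**Theorem 1.1.** *Let $\mu=1.2365\ldots$ and $s=1.3478\ldots$ be the positive roots of $\mu^5=\mu^3+1$ and $s^5=s^3+2$. For infinitely many $n$ there is an inscribable graph with $n$ vertices in which every path has $O(n^{\log\mu/\log s})$ vertices. In particular,*

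$$\sigma\le 0.7112<5/7.$$

**Theorem 1.2.** *Let $\mu=(1+\sqrt{17})/2$. For infinitely many $n$ there is an inscribable triangulation with $n$ vertices in which every path has $O(n^{\log_3\mu})$ vertices. In particular,*

$$\sigma_\Delta\le 0.8562<6/7.$$

A Delaunay triangulation is *non-degenerate* if no four of its vertices lie on a circle whose interior contains no vertex.

**Corollary 1.3.** *For infinitely many $n$ there is a set of $n$ points in the plane whose Delaunay triangulation is non-degenerate and has only paths with $O(n^{0.8562})$ vertices.*

We do not determine $\sigma$ or $\sigma_\Delta$. Theorem 1.1 removes about three quarters of the interval $[\log_3 2,\log_9 8]$ in which $\sigma$ was known to lie.

1.3. The graphs are obtained by inserting copies of earlier graphs into triangular faces, as in [MM] and [Di2]. We prove inscribability by Rivin's characterization [Ri] of the dihedral angles of ideal polyhedra. Dillencourt and Smith [DS] produced such angles by averaging Hamiltonian cycles. We start instead from the half-integral weight on the triangular prism, which is the standard example of a fractional tour that is not an average of tours (see [BB]). We perturb this weight separately at each level of the construction.

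Two features make the paths short. First, each step has two routes in parallel. The fractional tour covers both, but a path can cover both only by using one of two distinguished vertices. Second, the inserted copies have different sizes. A path which crosses from one distinguished vertex to the far end, and covers both routes, must miss the largest copy. We choose the sizes so that it gains nothing by doing so.

1.4. In §2 we recall Rivin's theorem and prove a gluing lemma. The graphs are defined in §3 and are shown to be inscribable in §4. In §5 we bound the lengths of paths. The proofs are completed in §6, and §7 lists some questions.

### §2. Preliminaries on Weights

2.1. All graphs are finite and simple. Let $G=(V,E)$ have at least four vertices. For $U\subset V$, let $\delta U$ be the set of edges with exactly one end in $U$, and let $E(U)$ be the set of edges with both ends in $U$. A *weight* is a function $w:E\to\mathbf R$, and $w(F)$ denotes its sum over $F\subset E$.

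**Definition.** A weight $w$ is *balanced* if

(1) $w(\delta\{v\})=2$ for all $v\in V$, and

(2) $w(\delta U)\ge2$ for all non-empty proper subsets $U\subset V$.

It is *strictly balanced* if, in addition, $w(\delta U)>2$ whenever $2\le |U|\le |V|-2$.

**Theorem 2.1.** ([Ri], see also [HRS]) *A 3-connected planar graph is inscribable if and only if it has a weight $w:E\to(0,1)$ whose sum over the edges at each vertex is $2$, and whose sum over every other minimal edge cut is greater than $2$.*

The numbers $\pi w(e)$ are the exterior dihedral angles of the corresponding ideal polyhedron.

**Corollary 2.2.** *A planar graph with at least four vertices and a positive strictly balanced weight is inscribable.*

**Proof.** For an edge $uv$ we have $4-2w(uv)=w(\delta\{u,v\})>2$. Thus $w<1$, and it remains to check 3-connectivity. If it fails, there are two vertices $u,v$ such that the other vertices split into non-empty sets $A,B$ with no edge between them. Then $w(\delta A)+w(\delta B)\le4$, so $w(\delta A)=2$ and $A$ is a single vertex. This vertex has at most two edges, each of weight less than 1, which contradicts (1). QED

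2.2. When two ideal polyhedra are glued along a triangular face, their interior dihedral angles add. We need the combinatorial form of this fact.

**Lemma 2.3.** *Suppose $G=G_1\cup G_2$, where $G_1\cap G_2$ is a triangle $\Delta$ and each $G_i$ has at least four vertices. Let $w_i$ be a balanced weight on $G_i$. Define $w=w_1+w_2-1$ on the edges of $\Delta$, and $w=w_i$ on the other edges of $G_i$. Then $w$ is balanced. If both $w_i$ are strictly balanced, so is $w$.*

**Proof.** Let $U$ be a non-empty proper set of vertices, and put $U_i=U\cap V(G_i)$. Passing to the complement, we may assume that $U$ contains at most one vertex of $\Delta$.

If it contains one, then two edges of $\Delta$ lie in $\delta U$, and

$$w(\delta U)=w_1(\delta U_1)+w_2(\delta U_2)-2\ge2.$$

If it contains none, then $w(\delta U)=w_1(\delta U_1)+w_2(\delta U_2)\ge2$, since some $U_i$ is non-empty. In both cases equality holds when $|U|=1$.

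Now suppose that both $w_i$ are strictly balanced. Each $U_i$ misses at least two vertices of $G_i$. Thus equality in the first case forces $|U_1|=|U_2|=1$, and equality in the second forces one $U_i$ to be empty and the other to be a single vertex. Either way $|U|=1$. QED

### §3. The Construction

3.1. *Patches and frames*

A *patch* is a plane graph with at least four vertices whose outer face is a triangle with ordered vertices $(x,y,z)$. These are its *terminals*, and the other vertices are *inner*. The simplest patch is $K_4$.

For $L=1$ and $L=3$ we define a patch $B_L$, called the *frame*. Its inner vertices are $c,p_0,\dots,p_L,q_0,\dots,q_L$. Besides the triangle $xyz$, its edges are

* the *rail edges* $p_{i-1}p_i$ and $q_{i-1}q_i$, for $1\le i\le L$;
* the *rungs* $p_iq_i$ and the edges $zp_i$, $xq_i$, for $0\le i\le L$;
* the edges $cx,\ cz,\ cp_0,\ cq_0,\ yp_L,\ yq_L$;
* for $L=3$ only, the *diagonals* $q_{i-1}p_i$, for $1\le i\le 3$.

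Thus $xzc$ is a face. Inside the quadrilateral $czyx$ a ladder runs from $c$ to $y$, with one rail joined to $z$ and the other to $x$. The frame $B_3$ is a triangulation. The frame $B_1$ has one quadrilateral face, and its other faces are triangles.

The following ordered faces are the *slots* of the frame:

$$(x,c,z),\qquad (p_{i-1},p_i,z),\qquad (q_{i-1},q_i,x)\qquad(1\le i\le L).$$

The first is the *main slot*, and the other $2L$ are the *rail slots*. To *fill* a slot $(X,Y,Z)$ with a patch means to draw a copy of the patch in this face, identifying its terminals with $X,Y,Z$ in this order. The order will matter in Lemma 5.2.

3.2. *The two families*

We use two sets of parameters.

| | $L$ | $k$ | $a$ | $b$ |
|---|---|---|---|---|
| Case I | 1 | 1 | 2 | 5 |
| Case II | 3 | 4 | 1 | 2 |

In each case, let $G_d=K_4$ for $0\le d<b$. For $d\ge b$, let $G_d$ be obtained from $B_L$ by filling the main slot with $G_{d-a}$ and every rail slot with $G_{d-b}$. In Case II all $G_d$ are triangulations.

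Let $\mu,s>1$ be defined by

$$(3.1)\qquad \mu^b=\mu^{b-a}+k,\qquad s^b=s^{b-a}+2L.$$

In Case I these are the numbers in Theorem 1.1. In Case II, $\mu=(1+\sqrt{17})/2$ and $s=3$.

The number $N_d$ of inner vertices of $G_d$ is $1$ for $d<b$, and satisfies $N_d\ge N_{d-a}+2LN_{d-b}$ for $d\ge b$. By induction,

$$(3.2)\qquad N_d\ge s^{d-b}.$$

### §4. The Graphs Are Inscribable

4.1. The induction carries two weights. The first is degenerate, and it allows us to scale down the second.

**Definition.** A patch with terminals $(x,y,z)$ is *admissible* if it has

(1) a non-negative balanced weight $u^0$ with $u^0(xy)=0$ and $u^0(xz)=u^0(yz)=1$, and

(2) a positive strictly balanced weight $u$ with $u(xy)+u(xz)>1$ and $u(xy)+u(yz)>1$.

The patch $K_4$ is admissible. Take for $u^0$ the indicator function of the 4-cycle containing $xz$ and $zy$, and take $u=2/3$.

**Proposition 4.1.** *If every slot of $B_L$ is filled with an admissible patch, the resulting patch is admissible.*

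Together with Corollary 2.2, this gives the following.

**Corollary 4.2.** *In both cases, every $G_d$ is inscribable.*

4.2. *A degenerate weight on the frame*

The vertices of $B_L$ are partitioned by the three *tracks*

$$p_0p_1\cdots p_L,\qquad q_0q_1\cdots q_L,\qquad c\,x\,z\,y.$$

These paths join the triangle $cp_0q_0$ to the triangle $yp_Lq_L$. Let $w^0$ be $1$ on the edges of the tracks, $1/2$ on the edges of the two triangles, and $0$ elsewhere.

**Lemma 4.3.** *The weight $w^0$ is balanced. If $w^0(\delta U)=2$, then $U$ or its complement is the vertex set of a subpath of a track.*

**Proof.** The sum at every vertex is 2. Each of the two triangles contributes $1$ to $w^0(\delta U)$ if $U$ splits it, and $0$ otherwise.

Suppose neither triangle is split. If they lie on opposite sides, all three tracks are cut and $w^0(\delta U)\ge3$. If they lie on the same side, each track is cut an even number of times. Then $w^0(\delta U)\ge2$, and equality means that one track is cut twice and the others are not cut.

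Suppose exactly one triangle is split. Then some track has its ends on opposite sides, so $w^0(\delta U)\ge2$. Equality means that just one track edge is cut, and then one side is an end segment of that track.

Suppose both triangles are split. Then $w^0(\delta U)\ge2$. Equality means that no track is cut, and then one side is a whole track. QED

4.3. *Perturbing the weight*

Call a rung or a diagonal a *chord* if $w^0$ vanishes on it. There are $h=0$ chords for $L=1$ and $h=5$ chords for $L=3$. Each vertex lies on at most two chords. Let $m_i\in\{1,2\}$ be the number of rail edges at $p_i$, which is also the number at $q_i$. Note that $\sum_i m_i=2L$.

Fix $R>0$ and $0<\eta<1/3$. We define a weight $D$ on $B_L$ in two steps. First put $D=-1$ on all rail edges,

$$D(xq_i)=m_i,\qquad D(zp_i)=m_i\ \ (i<L),\qquad D(zp_L)=m_L+1,\qquad D(yp_L)=-1,$$

$$D(cx)=D(yz)=-R,\qquad D(cz)=R,\qquad D(xy)=R+1,\qquad D(xz)=-(2L+1),$$

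and $D=0$ elsewhere. Then, for each chord $p_iq_j$, add $\eta$ on $p_iq_j$ and on $xz$, and subtract $\eta$ on $zp_i$ and on $xq_j$.

**Lemma 4.4.** *For all small $t>0$, the weight $w^t=w^0+tD$ is positive and strictly balanced.*

**Proof.** The sum of $D$ at each vertex is zero. After the first step, the sums at $x$, $z$ and $y$ are

$$2L-R+(R+1)-(2L+1),\qquad (2L+1)+R-R-(2L+1),\qquad -1-R+(R+1),$$

and the other vertices are immediate. The second step changes none of the sums.

The edges on which $w^0$ vanishes are $cz$, $xy$, the $zp_i$, the $xq_i$ and the chords. On all of these $D>0$. Thus $w^t$ is positive for small $t>0$.

An inequality $w^0(\delta U)>2$ persists for small $t$. Since $D$ sums to zero at each vertex, $D(\delta U)=-2D(E(U))$. By Lemma 4.3, it therefore suffices to show that $D(E(U))<0$ when $U$ is a subpath of a track with at least two vertices. For the two rails this is clear, since $E(U)$ consists of rail edges. For the third track the values are as follows.

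| $U$ | $D(E(U))$ |
|---|---|
| $\{c,x\}$, $\{z,y\}$ | $-R$ |
| $\{x,z\}$, $\{c,x,z\}$ | $-(2L+1)+h\eta$ |
| $\{x,z,y\}$, $\{c,x,z,y\}$ | $-2L+h\eta$ |

They are all negative because $h\eta<2L$. QED

4.4. *A proof of Proposition 4.1*

Glue $w^0$ to the weights $u^0$ of the inserted patches, one slot at a time, by Lemma 2.3. In each slot $(X,Y,Z)$ the weight of $XY$ changes from $1$ to $0$, and the weights of $XZ$ and $YZ$ do not change. The result satisfies condition (1) of the definition.

For condition (2), write the weight $u$ of the patch in the slot $(X,Y,Z)$ as

$$u(XY)=\alpha,\qquad u(XZ)=1-\beta,\qquad u(YZ)=1-\beta'.$$

Then $0<\beta,\beta'<\alpha$. Let $\rho<1$ be the largest of the ratios $\beta/\alpha$, $\beta'/\alpha$ over all slots. Choose

$$\kappa\in(\rho,1),\qquad \theta=\kappa/\rho>1,\qquad \eta=(1-\kappa)/3,\qquad R>2L/(1-\kappa),$$

and take $w^t$ as in Lemma 4.4. Put $r=R$ for the main slot and $r=1$ for the rail slots, so that $w^t(XY)=1-tr$.

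Give the patch in each slot the weight

$$u^\varepsilon=(1-\varepsilon)u^0+\varepsilon u,\qquad \varepsilon=\theta tr/\alpha.$$

For small $t$ we have $0<\varepsilon\le1$, so $u^\varepsilon$ is positive and strictly balanced. Also

$$u^\varepsilon(XY)=\theta tr,\qquad u^\varepsilon(XZ)\ge1-\kappa tr,\qquad u^\varepsilon(YZ)\ge 1-\kappa tr.$$

Gluing these weights to $w^t$ gives a strictly balanced weight $w$, by Lemma 2.3.

Positivity has to be checked only on the sides of the slots. We have $w(XY)=(\theta-1)tr>0$. The edge $zp_i$ lies in $m_i$ rail slots, so

$$w(zp_i)\ge t(m_i-2\eta-\kappa m_i)\ge t\eta>0,$$

and the same holds for $xq_i$. Furthermore, $w(cz)\ge t(1-\kappa)R>0$, and

$$w(xz)\ge1-t(2L+1)-\kappa tR,$$

which is positive for small $t$.

Finally, the edges $xy$ and $yz$ lie in no slot. Thus

$$w(xy)+w(xz)\ge1+t\big((1-\kappa)R-2L\big)>1,\qquad w(xy)+w(yz)=1+t>1.$$

This proves the proposition.

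### §5. Paths Through a Patch

5.1. *Traces*

A *trace* of a patch is a path joining two distinct terminals in which every edge has an inner end. It may pass through the third terminal. Its *type* is the number of its edges which meet $\{x,z\}$. This is 1, 2 or 3.

Suppose a patch fills a face of a larger graph, and $P$ is a path in that graph with neither end at an inner vertex of the patch. Consider the edges of $P$ which meet inner vertices of the patch. They form disjoint paths whose ends are terminals. As there are only three terminals, this edge set is empty or is a single trace. In the second case we say that $P$ *visits* the patch, or its slot.

Now let $P$ be a trace of $G_d$, where $d\ge b$. Let $\Lambda$ consist of the vertices $p_i$, $q_i$ and the inner vertices of the patches in the rail slots. A *shortcut* is an edge of $P$ joining $\{x,z\}$ to $\Lambda$. If a rail slot $(X,Y,Z)$ is visited and its trace contains no shortcut, then that trace joins $X$ to $Y$ and avoids $Z$. In particular it has type 1.

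**Lemma 5.1.** *If $P$ has no shortcut, it visits at most $k$ rail slots.*

**Proof.** In this case $P$ can enter or leave $\Lambda$ only through $c$ and $y$. So if it meets $\Lambda$, its edges meeting $\Lambda$ form one path from $c$ to $y$. Replace the trace in each visited rail slot by the corresponding rail edge. We get a path $Q$ from $c$ to $y$ in $B_L-\{x,z\}$, and it suffices to show that $Q$ has at most $k$ rail edges.

For $L=1$, the two rail edges form an edge cut separating $c$ from $y$. The path $Q$ contains an odd number of edges of this cut, hence exactly one.

For $L=3$, the edges $p_{i-1}p_i$, $q_{i-1}q_i$, $q_{i-1}p_i$ form such a cut for each $i$. Call $i$ *full* if $Q$ contains both rail edges of this cut. By parity, $Q$ then contains the diagonal as well. So both edges of $Q$ at $p_i$, and both at $q_{i-1}$, belong to the cut. It follows that two consecutive indices cannot be full. If $1$ and $3$ are full, then $Q$ contains neither $p_1p_2$ nor $q_1q_2$, and it has four rail edges. If at most one index is full, $Q$ has at most four rail edges. QED

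**Lemma 5.2.** *Suppose $P$ has type 1, has a shortcut, and visits every rail slot. Then its trace in each rail slot has type at most 2.*

**Proof.** The shortcut is the only edge of $P$ meeting $\{x,z\}$, and $P$ ends at $y$. In particular $P$ does not visit the main slot.

Suppose the trace in a rail slot $(X,Y,Z)$ has type 3. It contains the shortcut and has exactly one edge at $Z$. Hence it contains both edges of $P$ at $X$. In every other rail slot, the trace joins the two rail vertices of the slot. Thus $X$ belongs to no other rail slot, and $X$ is $p_0$ or $q_0$.

Let $X'$ be the other one of $p_0,q_0$. One edge of $P$ at $X'$ belongs to the trace in its rail slot. The second edge cannot be the rail edge of that slot, since this would close a cycle. It cannot go to $x$, $z$ or $X$. It cannot be the diagonal $q_0p_1$, because for $L=3$ both edges of $P$ at $p_1$ belong to traces in rail slots. Therefore it goes to $c$.

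The second edge of $P$ at $c$ must then go to $X$, to $x$, to $z$, or into the main slot. All of these have been excluded. QED

5.2. *The length of a trace*

Put $v=\mu^{b-a}$ and $\lambda=\mu^b$, so that $\lambda=v+k$ by (3.1). Define

$$\gamma_0=0,\qquad\gamma_1=1,\qquad\gamma_2=\lambda-2L+1,\qquad\gamma_3=5/2.$$

In Case I, $v=\gamma_2=1.8905\ldots$ and $\lambda=2.8905\ldots$. In Case II, $v=2.5615\ldots$, $\gamma_2=1.5615\ldots$ and $\lambda=6.5615\ldots$. In both cases the $\gamma_j$ are increasing.

Let $P$ be a trace of $G_d$, where $d\ge b$. Its *score* $\Sigma(P)$ is a sum over the visited slots. A trace of type $i$ contributes $v\gamma_i$ in the main slot and $\gamma_i$ in a rail slot.

**Lemma 5.3.** *If $P$ has type $j$, then $\Sigma(P)\le\lambda\gamma_j$.*

**Proof.** Let $l\le j$ be the number of shortcuts. The first and third terminals of the main slot are $x$ and $z$. So the trace in the main slot has type at most $j-l$, and this slot contributes at most $v\gamma_{j-l}$.

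If $l=0$, Lemma 5.1 gives $\Sigma(P)\le v\gamma_j+k\le\lambda\gamma_j$.

Suppose $j=l=1$. If all rail slots are visited, Lemma 5.2 gives $\Sigma(P)\le 2L-1+\gamma_2=\lambda$. Otherwise $\Sigma(P)\le2L-2+\gamma_3=2L+1/2<\lambda$.

In the remaining cases we use only that at most $l$ rail slots have a trace of type greater than 1. This gives

$$\Sigma(P)\le v\gamma_{j-l}+2L+3l/2.$$

In the following table this bound is rounded up, and $\lambda\gamma_j$ is rounded down.

| $(j,l)$ | Case I: bound | Case I: $\lambda\gamma_j$ | Case II: bound | Case II: $\lambda\gamma_j$ |
|---|---|---|---|---|
| $(2,1)$ | 5.40 | 5.46 | 10.07 | 10.24 |
| $(2,2)$ | 5 | 5.46 | 9 | 10.24 |
| $(3,1)$ | 7.08 | 7.22 | 11.5 | 16.40 |
| $(3,2)$ | 6.90 | 7.22 | 11.57 | 16.40 |
| $(3,3)$ | 6.5 | 7.22 | 10.5 | 16.40 |

The lemma follows. QED

**Proposition 5.4.** *A trace of type $j$ in $G_d$ has at most $30\gamma_j\mu^d-9$ inner vertices.*

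**Proof.** The bound is at least 21, so it holds for $d<b$. Let $d\ge b$, and suppose the trace $P$ visits $m$ slots. The frame has $2L+3\le9$ inner vertices. By induction, $P$ has at most

$$9+30\mu^{d-b}\,\Sigma(P)-9m$$

inner vertices. For $m\ge2$ the claim follows from Lemma 5.3, and for $m=0$ it is clear. For $m=1$ it follows from

$$\Sigma(P)\le\max(v\gamma_j,\,5/2)\le\lambda\gamma_j-3/10.$$

QED

### §6. Proofs of Theorems 1.1 and 1.2 and of Corollary 1.3

6.1. The copies of patches used in building $G_d$ form a rooted tree. Each copy has at most seven children, and the indices strictly decrease along every branch.

Let $P$ be any path in $G_d$. Call a copy *exceptional* if one of its inner vertices is an end of $P$. The exceptional copies lie on at most two branches, so there are at most two with any given index.

If $G_d$ is not exceptional, Proposition 5.4 bounds the number of inner vertices on $P$ directly. Otherwise, every inner vertex of $G_d$ is either introduced by an exceptional copy (as an inner vertex of its frame, or of $K_4$), or is an inner vertex of a non-exceptional child of an exceptional copy. In such a child, $P$ induces a trace or nothing. By Proposition 5.4, in all cases $P$ has at most

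$$3+2\sum_{e=0}^{d}\big(9+7\cdot75\,\mu^e\big)=O(\mu^d)$$

vertices.

By (3.2), the number $n$ of vertices of $G_d$ is at least $s^{d-b}$. Hence $\mu^d=O(n^{\log\mu/\log s})$. The same bound holds for cycles, since deleting an edge from a cycle leaves a path. The graph $G_d$ is inscribable by Corollary 4.2.

In Case I, $\log\mu/\log s=0.71113\ldots$, which proves Theorem 1.1. In Case II the graphs are triangulations and $\log\mu/\log s=0.85618\ldots$, which proves Theorem 1.2.

6.2. For Corollary 1.3, take an inscribed realization of $G_d$ in Case II, and project its other vertices stereographically from the vertex $z$. By the standard correspondence [Br], the facets not containing $z$ become the Delaunay cells of the projected points. These facets are triangles, so the Delaunay triangulation is non-degenerate. Its graph is $G_d-z$, and the corollary follows from Theorem 1.2.

**Remark 6.1.** The estimate is sharp for these graphs. Let $f_d$ be the largest number of inner vertices on a path from $x$ to $y$ in $G_d-z$. Such a path can cross the main slot and then follow $c\,p_0p_1y$ in Case I, or $c\,p_0p_1q_0q_1q_2q_3y$ in Case II, visiting a rail slot in place of each rail edge. Thus $f_d\ge f_{d-a}+kf_{d-b}$, and $f_d\ge\mu^{d-b}$. Adding $z$ closes the path to a cycle.

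### §7. Some Questions

1. Is $\sigma>\log_3 2$? In view of [Ka], a proof would have to use more about inscribed polyhedra than their 1-toughness.

2. Is $\sigma_\Delta>\sigma$? The proof of Theorem 1.1 depends on the quadrilateral face of $B_1$. After either diagonal is added to that face, Lemma 5.1 fails with $k=1$.

3. Does every Delaunay triangulation of $n$ points contain a path with at least $n^{2/3}$ vertices when $n$ is large?
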